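\documentclass{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage[margin=1in]{geometry}
\numberwithin{equation}{section}
\newtheorem{Thm}{Theorem}[section]
\newtheorem{Lem}{Lemma}[section]
\newtheorem{Prop}{Proposition}[section]
\newtheorem{Def}{Definition}[section]
\newtheorem{Rem}{Remark}[section]
\newcommand{\X}{\mathcal X}
\newcommand{\PP}{\mathcal P}
\newcommand{\CC}{\mathcal C}
\newcommand{\RR}{\mathcal R}
\newcommand{\NN}{\mathcal N}
\newcommand{\dm}[1]{\frac{\delta #1}{\delta m}}
\newcommand{\pair}[2]{\langle #1,#2\rangle}
\newcommand{\bx}{\boldsymbol x}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[The master equation with H\"ormander diffusion]{Well-posedness and convergence for the mean field game master equation with H\"ormander diffusion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the mean field game master equation has a unique global classical solution for every family of H\"ormander vector fields on a compact manifold. The Hamiltonian is convex, not necessarily strictly, and grows at most quadratically. The couplings are monotone in the sense of Lasry and Lions, and the running cost and its measure derivative need only be H\"older continuous in space. This extends the theorem of Jiang, Wei and Yang for $H=\frac12|p|^2$ on Carnot tori. Under a second-order condition on the data, we also solve the $N$-player Nash system for large $N$ and show that it converges to the master equation at the sharp rate $1/N$. The proofs rest on a gradient estimate for subelliptic equations with quadratic growth and on a Riccati equation for the measure derivative.
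\end{abstract}
\maketitle

\section{Introduction}
This paper is concerned with the master equation
\begin{equation}\label{ME}
\begin{cases}
-\partial_tU-\Delta_\X U+H(x,DU)-\int_M\Delta^y_\X\dm U(t,x,m,y)\,dm(y)\\
\quad+\int_M D^y\dm U(t,x,m,y)\cdot D_pH(y,DU(t,y,m))\,dm(y)=F(x,m)&\text{in }[0,T)\times M\times\PP,\\
U(T,x,m)=G(x,m)&\text{in }M\times\PP.
\end{cases}
\end{equation}
The state space $M$ is a compact connected smooth manifold without boundary, and $\PP$ is the set of its Borel probability measures. The family $\X=\{X_1,\dots,X_{n_1}\}$ consists of smooth vector fields whose iterated brackets span the tangent space at every point (H\"ormander's condition). We write
\[
Df=(X_1f,\dots,X_{n_1}f),\qquad \Delta_\X f=\sum_lX_l^2f,
\]
and a superscript indicates the variable on which an operator acts. No group structure is assumed, and the rank of $\X$ may vary. Examples are the flat torus, the Grushin fields $\partial_{x_1},\sin(2\pi x_1)\partial_{x_2}$ on $\mathbb T^2$, and the Carnot tori, which are quotients of Carnot groups by lattices.

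Equation \eqref{ME} comes from a game in which player $i$ steers the Stratonovich diffusion
\[
dZ^i_s=\sum_la^{i,l}_sX_l(Z^i_s)\,ds+\sqrt2\sum_lX_l(Z_s^i)\circ dB^{i,l}_s .
\]
The Hamiltonian $H$ is dual to the cost of the control $a^i$. The running cost $F$ and the terminal cost $G$ depend on the other players through $m^{N,i}_{\bx}=\frac1{N-1}\sum_{j\ne i}\delta_{x^j}$, where $\bx=(x^1,\dots,x^N)$. With $D_j=D^{x^j}$, the equilibrium values solve the Nash system
\begin{equation}\label{Nash}
\begin{cases}
-\partial_tv^{N,i}-\sum_j\Delta_\X^{x^j}v^{N,i}+H(x^i,D_iv^{N,i})
+\sum_{j\ne i}D_pH(x^j,D_jv^{N,j})\cdot D_jv^{N,i}=F(x^i,m^{N,i}_{\bx}),\\
v^{N,i}(T,\bx)=G(x^i,m^{N,i}_{\bx}),\qquad i=1,\dots,N,
\end{cases}
\end{equation}
and one expects $v^{N,i}(t,\bx)$ to be close to $U(t,x^i,m^{N,i}_{\bx})$. The characteristics of \eqref{ME} are the solutions of the mean field game (MFG) system
\begin{equation}\label{MFG}
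\begin{cases}
-\partial_tu-\Delta_\X u+H(x,Du)=F(x,m(t)),& u(T)=G(\cdot,m(T)),\\
\partial_tm-\Delta_\X^*m+D^*\big(mD_pH(x,Du)\big)=0,& m(t_0)=m_0,
\end{cases}
\end{equation}
in which the stars denote adjoints acting on measures.

Mean field games go back to Lasry and Lions \cite{LL} and to Huang, Malham\'e and Caines \cite{HMC}. For monotone couplings and elliptic noise, classical solutions of the master equation were constructed by Chassagneux, Crisan and Delarue \cite{CCD} and by Cardaliaguet, Delarue, Lasry and Lions \cite{CDLL}. The latter also proved the convergence of the Nash system for globally Lipschitz $H$, and Ricciardi \cite{Ri} did so with Neumann conditions. Jakobsen and Rutkowski \cite{JR} obtained well-posedness for L\'evy diffusions by means of heat kernel bounds and Duhamel's formula. In Euclidean space, displacement monotonicity gives another route, which allows degenerate noise \cite{GMMZ,BMM}. In these works $\dm F$ is differentiable in $y$. Less regular couplings have been handled through weak notions of solution \cite{MZ,Be}.

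For H\"ormander diffusions, Dragoni and Feleqi \cite{DF} studied ergodic MFG systems. Mannucci, Marchi and Mendico \cite{MMM} solved the evolutive system for short times on homogeneous groups. Recently Jiang, Ren, Wei and Xue \cite{JRWX} solved it for all times for H\"ormander fields on $\mathbb T^d$, with $H=\frac12|p|^2$. The work closest to ours is that of Jiang, Wei and Yang, who treated the master equation for a Grushin diffusion \cite{JWY24} and on Carnot tori \cite{JWY}. They too take $H=\frac12|p|^2$, which allows the Hopf--Cole transform. They require several space derivatives of the couplings and a strengthened form of monotonicity, and they pass from \eqref{Nash} to \eqref{ME} only formally.

\medskip\noindent\textbf{Notations.}
Let $d$ be the Carnot--Carath\'eodory distance of $\X$, and $d_1$ the corresponding Kantorovich--Rubinstein distance on $\PP$. For a word $I=(i_1,\dots,i_k)$ put $X_I=X_{i_1}\cdots X_{i_k}$ and $|I|=k$. Derivatives are taken along flows, or equivalently in the sense of distributions. The space $C^k_\X$ consists of the functions $f$ with $X_If$ continuous for $|I|\le k$. For $0<\theta<1$, the space $C_\X^{k+\theta}$ is defined by the further condition $[X_If]_\theta<\infty$, where
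\[
[f]_\theta=\sup_{x\ne y}|f(x)-f(y)|/d(x,y)^\theta .
\]
The norm of $C^s_\X$ is $\|\cdot\|_s$, so $\|\cdot\|_0$ is the supremum norm. For a signed measure $\mu$, put $\pair\mu f=\int f\,d\mu$ and $\|\mu\|_{-s}=\sup\{\pair\mu f:\|f\|_s\le1\}$.

The fields $X_l^{x^j}$ form a H\"ormander family on $M^N$, and we use the same notation there. In particular, $\|\Phi\|_s$ is the norm on $M^2$ when $\Phi=\Phi(x,y)$. For noninteger $s=k+\theta$ and $r$ we also need the mixed norm
\[
\|\Phi\|_{s,r}=\sup_\ell\big\|y\mapsto\ell(\Phi(\cdot,y))\big\|_r .
\]
Here $\ell$ runs over the functionals $X_If(x)$ and $d(x,x')^{-\theta}(X_If(x)-X_If(x'))$ with $|I|\le k$. This norm is equivalent to that of $C^r_{\X,y}(M;C^s_{\X,x}(M))$ in \cite{JWY}.

We denote by $\CC[t_1,T]$ the class of functions $v(t,x)$ such that $v,Dv$ are continuous for $t_1\le t\le T$ and $\partial_tv,X_iX_jv$ are continuous for $t_1\le t<T$. Constants $C$ depend only on $M$, $\X$, $T$, $H$, the exponents, and the bounds in the assumptions in force.

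\begin{Def}[see \cite{CDLL}]
A function $V$ on $\PP$ is $C^1$ if there is a continuous $\dm V:\PP\times M\to\mathbb R$ such that $\pair m{\dm V(m,\cdot)}=0$ and
\[
\lim_{s\downarrow0}s^{-1}\big(V(m+s(m'-m))-V(m)\big)=\pair{m'-m}{\tfrac{\delta V}{\delta m}(m,\cdot)}\qquad\text{for all }m,m'\in\PP .
\]
We then put $\RR V(m,m')=V(m')-V(m)-\pair{m'-m}{\dm V(m,\cdot)}$.
\end{Def}
With $m_\theta=m+\theta(m'-m)$, such a function satisfies
\begin{equation}\label{FTC}
V(m')-V(m)=\int_0^1\pair{m'-m}{\tfrac{\delta V}{\delta m}(m_\theta,\cdot)}\,d\theta .
\end{equation}

\noindent\textbf{Assumptions.} Fix $\alpha\in(0,1)$. Throughout, $F$ and $G$ are $C^1$ in $m$, and $F,G,\dm F,\dm G$ are continuous in all their variables. We call $F$ \emph{monotone} if $\pair{m'-m}{F(\cdot,m')-F(\cdot,m)}\ge0$ for all $m,m'\in\PP$.
\begin{enumerate}[label=\textbf{A\arabic*)}]
\item $F$ is monotone and $\sup_m\big(\|F(\cdot,m)\|_\alpha+\|\dm F(\cdot,m,\cdot)\|_\alpha\big)<\infty$.
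\item $G$ is monotone and $\sup_m\big(\|G(\cdot,m)\|_{1+\alpha}+\|\dm G(\cdot,m,\cdot)\|_{1+\alpha}\big)<\infty$.
\item $H$ is convex in $p$ and $|H(x,p)|\le C(1+|p|^2)$. The functions $H,D_pH,D^2_{pp}H$ are continuous on $M\times\mathbb R^{n_1}$, and $H(\cdot,p)$, $D_pH(\cdot,p)$ are bounded in $C^\alpha_\X$, locally uniformly in $p$.
\end{enumerate}
The next condition is not needed for well-posedness.
\begin{enumerate}[label=\textbf{A\arabic*)},start=4]
\item The bound in A2) holds with $2+\alpha$ in place of $1+\alpha$. The matrix $D^2_{pp}H$ is locally Lipschitz for the distance $d(x,x')+|p-p'|$. For all $m,m'\in\PP$,
\begin{gather*}
\|F(\cdot,m')-F(\cdot,m)\|_\alpha+\|G(\cdot,m')-G(\cdot,m)\|_{2+\alpha}\le Cd_1(m,m'),\\
\|\RR F(\cdot,m,m')\|_0+\|\RR G(\cdot,m,m')\|_1\le Cd_1^2(m,m').
\end{gather*}
\end{enumerate}

\begin{Def}\label{sol}
A function $U$ on $[0,T]\times M\times\PP$ is a solution of \eqref{ME} if
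\begin{enumerate}
\item $U$ and $DU$ are continuous;
\item for $t<T$, $U$ is $C^1$ in $m$, and $\partial_tU$, $X_I^xU$, $X_I^y\dm U$ with $|I|\le2$ are continuous in all variables;
\item \eqref{ME} holds pointwise.
\end{enumerate}
\end{Def}

Our main results are the following.

\begin{Thm}[Well-posedness]\label{T1}
Assume A1)--A3). For every $T>0$, equation \eqref{ME} has a unique solution $U$, and
\begin{equation}\label{Ubound}
\|U(t,\cdot,m)\|_{j+\alpha}+\Big\|\dm U(t,\cdot,m,\cdot)\Big\|_{j+\alpha}\le C(T-t)^{-(j-1)/2},\qquad j=1,2 .
\end{equation}
If $G$ and $\dm G$ are bounded in $C^{2+\alpha}_\X$, then the left side of \eqref{Ubound} is bounded for $j=2$ as well, and the derivatives in Definition \ref{sol} are continuous up to $t=T$.
\end{Thm}

\begin{Thm}[Further regularity]\label{T2}
Assume A1)--A3).
\begin{enumerate}[label=(\roman*)]
\item If A4) holds, then
\[
\|U(t,\cdot,m')-U(t,\cdot,m)\|_{2+\alpha}\le Cd_1(m,m'),\qquad\|\RR U(t,\cdot,m,m')\|_1\le Cd_1^2(m,m').
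\]
\item Let $k\ge3$, $r=k-1+\alpha$, and let $H$ be smooth. Suppose that, uniformly in $m$ and $m'$,
\begin{gather*}
\|F\|_{k-2+\alpha}+\|G\|_{k+\alpha}+\|\tfrac{\delta F}{\delta m}\|_{k-2+\alpha,r}+\|\tfrac{\delta G}{\delta m}\|_{k+\alpha,r}\le C,\\
\|\RR F\|_{k-2+\alpha}+\|\RR G\|_{k+\alpha}\le Cd_1^2(m,m').
\end{gather*}
Then, uniformly in $t,m,m'$,
\[
\|U\|_{k+\alpha}+\|\tfrac{\delta U}{\delta m}\|_{k+\alpha,r}\le C,\qquad\|\RR U\|_{k+\alpha}\le Cd_1^2(m,m').
\]
Moreover, $X_I^xX_J^y\dm U$ is continuous in all variables for $|I|\le k$ and $|J|\le k-1$.
\end{enumerate}
\end{Thm}

\begin{Thm}[Convergence of the Nash system]\label{T3}
Assume A1)--A4). There is $N_0$ such that, for $N\ge N_0$, system \eqref{Nash} has a unique solution with components in $\CC[0,T]$. For all $i,t,\bx$, and with $C$ independent of $N$,
\[
\big|v^{N,i}(t,\bx)-U(t,x^i,m^{N,i}_{\bx})\big|\le\frac CN,\qquad
\big|D_iv^{N,i}(t,\bx)-DU(t,x^i,m^{N,i}_{\bx})\big|\le\frac C{\sqrt N}.
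\]
\end{Thm}

\begin{Rem}
By \eqref{FTC}, the hypotheses of \cite[Theorem 1.1]{JWY} imply those of Theorem \ref{T2}(ii), and these imply A4). So that theorem, with all its estimates, is a special case of Theorems \ref{T1} and \ref{T2}, and Theorem \ref{T3} applies in its setting.

The paper \cite{JWY} also assumes that $\dm F$ and $\dm G$ are nonnegative bilinear forms on distributions of arbitrary mass. As observed in \cite{JR}, this does not follow from monotonicity. For example, let $F(x,m)=\varphi(x)\pair m\varphi$ with $\varphi$ positive and nonconstant. Then $\dm F(y,m,y)=\varphi(y)(\varphi(y)-\pair m\varphi)$ takes negative values, whereas A1) holds for every $\varphi\in C^\alpha_\X$.
\end{Rem}

\begin{Rem}
The rate $1/N$ cannot be improved. Take $H=\frac12|p|^2$, $F=0$ and $G=\frac12\pair m\varphi^2$ with $\varphi$ smooth and nonconstant. Then $U$ does not depend on $x$, $v^{N,i}$ does not depend on $x^i$, and both equations become linear. At $\bx=(x,\dots,x)$ the difference of the two functions is $\operatorname{Var}\varphi(Z_{T-t})/(2N-2)$, where $Z$ is the uncontrolled diffusion started at $x$.
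\end{Rem}

We now describe the proof. As in \cite{CDLL,JWY}, the candidate solution is
\begin{equation}\label{Udef}
U(t_0,x,m_0):=u(t_0,x),
\end{equation}
where $(u,m)$ solves \eqref{MFG}. The first difficulty is a bound on $Du$. The Hopf--Cole transform is not available for general $H$, and Bernstein's method produces commutators that $Du$ does not control. The following estimate replaces both.

\begin{Prop}[Gradient estimate]\label{P1}
Let $\lambda\ge1$ and $0\le t_1<T$. Suppose that $u\in\CC[t_1,T]$ satisfies
\[
|\partial_tu+\Delta_\X u|\le\lambda(1+|Du|^2),\qquad|u|\le\lambda,\qquad\|u(T)\|_1\le\lambda .
\]
Then $|Du|$ is bounded by a constant depending only on $M,\X,T$ and $\lambda$.
\end{Prop}

From now on $\beta=\alpha/2$. Monotonicity is used only in the stability estimate for \eqref{MFG}.

\begin{Prop}[Lipschitz continuity of $U$ in $m_0$]\label{P2}
Assume A1)--A3). For each $(t_0,m_0)$, system \eqref{MFG} has a unique solution $(u,m)\in\CC[t_0,T]\times C([t_0,T];\PP)$. If $(\hat u,\hat m)$ is the solution starting from $(t_0,\hat m_0)$, then
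\begin{equation}\label{Lip}
\sup_t\big(\|\hat u(t)-u(t)\|_1+\|\hat m(t)-m(t)\|_{-\beta}\big)\le C\|\hat m_0-m_0\|_{-\beta}.
\end{equation}
The function $U$ in \eqref{Udef} is continuous, $u(t,x)=U(t,x,m(t))$, and $U$ satisfies the bounds stated for it in Theorem \ref{T1}.
\end{Prop}

In \cite{CDLL,JR,JWY}, the derivative $\dm U$ is obtained from a linearized forward--backward system whose initial data are derivatives of Dirac masses. This costs space derivatives of the couplings. We solve instead the Riccati equation that decouples that system. Given $(u,m)$, put $b=D_pH(x,Du)$ and $\Gamma=D^2_{pp}H(x,Du)$, and consider on $M^2$ the equation
\begin{equation}\label{Ric}
\begin{cases}
-\partial_tK-(\Delta_\X^x+\Delta^y_\X)K+b(t,x)\cdot D_1K+b(t,y)\cdot D_2K+\mathcal Q(K)=\dm F(x,m(t),y),\\
K(T,x,y)=\dm G(x,m(T),y),
\end{cases}
\end{equation}
where $D_1,D_2$ act on the first and second space variables and
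\[
\mathcal Q(K)(t,x,y)=\int_MD_2K(t,x,\xi)\cdot\Gamma(t,\xi)D_1K(t,\xi,y)\,dm(t)(\xi).
\]
This equation is smoothing in both variables. As long as $K$ exists, we show that it is the derivative of $U$. Then \eqref{Lip} bounds $D_1K$ and rules out blow-up. The principle that a Lipschitz bound in the measure allows continuation is also used in \cite{CCD,GMMZ}.

\begin{Prop}[$C^1$ differentiability of $U$ in $m_0$]\label{P3}
Assume A1)--A3). Equation \eqref{Ric} has a unique solution $K\in\CC[t_0,T]$. The function $U$ is $C^1$ in $m$, and $\dm U(t,x,m(t),y)=K(t,x,y)$. The derivative $\dm U$ is continuous in all variables and satisfies the bounds stated for it in Theorem \ref{T1}.
\end{Prop}

The paper thus makes three contributions. First, it solves the master equation for all compact H\"ormander structures and all Hamiltonians satisfying A3). To our knowledge, even the global solvability of \eqref{MFG} was not known in this generality. Second, it requires no space derivative of $F$ or $\dm F$, no strict convexity, and only the usual monotonicity. As far as we know, Theorem \ref{T1} is therefore new on the flat torus too. Third, it justifies the passage from \eqref{Nash} to \eqref{ME}. We do not treat common noise or superquadratic Hamiltonians.

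Section \ref{S2} collects the tools. Propositions \ref{P1} and \ref{P2} are proved in Section \ref{S3}, and Proposition \ref{P3} in Section \ref{S4}. Section \ref{S5} contains the proofs of Theorems \ref{T1} and \ref{T2}, and Section \ref{S6} that of Theorem \ref{T3}.

\section{Preliminaries on H\"ormander diffusions}\label{S2}

Fix a smooth positive density $dx$ on $M$ and put
\[
L=-\sum_lX_l^*X_l=\Delta_\X+c\cdot D,\qquad c=(\operatorname{div}X_l)_l .
\]
Equations \eqref{ME}--\eqref{MFG} and \eqref{Ric} are unchanged if $(\Delta_\X,H)$ is replaced by $(L,H+c\cdot p)$, and all our assumptions are preserved. \emph{We make this replacement from now on} and keep the letter $H$. Everything in this section applies also on $M^N$, with constants depending on $N$.

We use some standard facts. The distance $d$ induces the topology of $M$. By Friedrichs' lemma, smooth functions are dense in $C^1_\X$, and hence $[f]_1\le\|Df\|_0$. At a maximum point of $f\in C^2_\X$ we have $Df=0$ and $Lf\le0$, so the maximum principle holds in $\CC[t_1,T]$. For each $s>0$, the norm $\|\cdot\|_{-s}$ metrizes weak convergence on the compact set $\PP$. Finally, the Arzel\`a--Ascoli theorem gives:
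\begin{itemize}
\item[(AA)] A family of functions that is locally bounded in $C_\X^{k+\alpha}$, and depends continuously on a parameter in $C(M)$, depends continuously on it in $C_\X^{k+\theta}$ for $0\le\theta<\alpha$.
\end{itemize}
The only deep input is the following result. Its first part is due to Nagel, Stein and Wainger, and its second part to Jerison and S\'anchez-Calle.

\begin{Lem}[see \cite{NSW,JSC}]\label{Lheat}
The $d$-balls satisfy $|B(x,2r)|\le C|B(x,r)|$. The Markov semigroup $P_t=e^{tL}$ has a smooth symmetric kernel $p_t(x,y)\geq0$, and for every word $I$,
\[
|X_I^xp_t(x,y)|\le\frac{C}{t^{|I|/2}|B(x,\sqrt t)|}\exp\Big(-\frac{d(x,y)^2}{Ct}\Big),\qquad0<t\le T+1 .
\]
\end{Lem}

Symmetry, doubling and summation over dyadic annuli give, for $0\le\theta\le1$,
\begin{equation}\label{mom}
\int_M\big(|X^x_Ip_t(x,y)|+|X_I^yp_t(x,y)|\big)\,d(x,y)^\theta\,dy\le Ct^{(\theta-|I|)/2}.
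\end{equation}
We deduce Schauder estimates by the classical semigroup method; compare \cite{Lu}.

\begin{Lem}\label{Lsg}
The semigroup $P_t$ is strongly continuous on $C(M)$ and on $C^1_\X$. Moreover:
\begin{enumerate}[label=(\alph*)]
\item $\|X_IP_tf\|_0\le Ct^{(\theta-|I|)/2}[f]_\theta$ for $|I|\ge1$, $0\le\theta\le1$ and $0<t\le T+1$.
\item $\|P_tf\|_{s'}\le Ct^{(s-s')/2}\|f\|_s$ for $0<t\le T$, if $s'\ge s$, $s'$ is not an integer, and $s$ is zero or not an integer.
\item $\|\int_0^tP_\tau f(\tau)\,d\tau\|_{s+2}\le C\sup_\tau\|f(\tau)\|_s$ for $t\le T$, continuous $f$ and noninteger $s>0$.
\end{enumerate}
\end{Lem}

\begin{proof}
Since $P_t1=1$, we have $X_IP_tf(x)=\int X_I^xp_t(x,y)(f(y)-f(x))\,dy$, so \eqref{mom} gives (a). In particular $P_t$ is uniformly bounded on $C^1_\X$. Strong continuity follows from the density of smooth functions.

Let $s=k+\theta$ with $0<\theta<1$, and let $j>s/2$ be an integer. We claim that, for continuous $f$,
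\begin{equation}\label{Besov}
\|f\|_s\asymp A:=\|f\|_0+\sup_{0<t\le1}t^{j-s/2}\|L^jP_tf\|_0 .
\end{equation}
Let $f\in C_\X^s$ and $g=L^{\lfloor k/2\rfloor}f$. If $k$ is even, then $g\in C_\X^\theta$, and (a) gives $\|LP_tg\|_0\le Ct^{\theta/2-1}\|f\|_s$. If $k$ is odd, then $g\in C_\X^{1+\theta}$ and
\[
LP_tg(x)=-\sum_l\int_MX_l^yp_t(x,y)\big(X_lg(y)-X_lg(x)\big)\,dy+P_tc(x)\cdot Dg(x),
\]
so \eqref{mom} gives $\|LP_tg\|_0\le Ct^{(\theta-1)/2}\|f\|_s$. In both cases
\begin{equation}\label{decay}
\|L^jP_tf\|_0\le Ct^{s/2-j}\|f\|_s,\qquad0<t\le T+1,
\end{equation}
for $j=\lfloor k/2\rfloor+1$. For larger $j$, write $P_t=P_{t/2}P_{t/2}$ and use (a). By (a), \eqref{decay} also holds for $s=0$.

Conversely, suppose that $A<\infty$. Taylor's formula in $t$ gives
\[
f=\sum_{i<j}\frac{(-L)^iP_1f}{i!}+\frac1{(j-1)!}\int_0^1g_t\,\frac{dt}t,\qquad g_t=t^j(-L)^jP_tf .
\]
By (a) and the same splitting of $P_t$, we have $\|X_Ig_t\|_0\le CAt^{(s-|I|)/2}$. For $|I|\le k$, the integral of $X_Ig_t$ therefore converges uniformly, and
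\[
|X_Ig_t(x)-X_Ig_t(y)|\le CA\min\{t^{\theta/2},\,d(x,y)\,t^{(\theta-1)/2}\}.
\]
The integral of the right side against $dt/t$ is at most $CA\,d(x,y)^\theta$. This proves \eqref{Besov}.

Now take $j$ large. Assertion (b) follows from \eqref{Besov}, \eqref{decay} and $\sigma^{j-s'/2}(\sigma+t)^{s/2-j}\le t^{(s-s')/2}$. Assertion (c) follows in the same way from $\int_0^t(\sigma+\tau)^{s/2-j}d\tau\le C\sigma^{(s+2)/2-j}$.
\end{proof}

Approximating a Lipschitz function $\xi$ by $P_\eps\xi$, we see from (a) that $d_1(m,m')\asymp\|m-m'\|_{-1}$. If $v\in\CC[t_1,T]$ and $f=-\partial_tv-Lv$ is bounded, then differentiating $P_{\tau-t}v(\tau)$ gives Duhamel's formula
\begin{equation}\label{Duh}
v(t)=P_{t'-t}v(t')+\int_t^{t'}P_{\tau-t}f(\tau)\,d\tau,\qquad t_1\le t\le t'\le T .
\end{equation}
In the next two lemmas, $v$ may be vector-valued and $T$ may be replaced by any earlier time.

\begin{Lem}\label{Llin}
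Let $v\in\CC[t_1,T]$.
\begin{enumerate}[label=(\roman*)]
\item If $\|(\partial_t+L)v(t)\|_0\le\Lambda\|Dv(t)\|_0+\kappa$ for all $t<T$, then $\sup_t\|v(t)\|_1\le C_\Lambda(\|v(T)\|_1+\kappa)$. If $\kappa=0$, then also
\[
\|v(t)\|_\beta+(T-t)^{(1-\beta)/2}\|Dv(t)\|_0\le C_\Lambda\|v(T)\|_\beta .
\]
\item If $k\ge2$, $-\partial_tv-Lv+b\cdot Dv=f$ and $\sup_t\|b(t)\|_{k-2+\alpha}\le\Lambda$, then
\[
\sup_t\|v(t)\|_{k+\alpha}\le C_\Lambda\big(\|v(T)\|_{k+\alpha}+\sup_t\|f(t)\|_{k-2+\alpha}\big).
\]
\end{enumerate}
\end{Lem}

\begin{proof}
For $\theta\in\{\beta,1\}$, \eqref{Duh} and Lemma \ref{Lsg}(a) give
\[
\|Dv(t)\|_0\le C(T-t)^{\frac{\theta-1}2}[v(T)]_\theta+C\int_t^T(\tau-t)^{-\frac12}\big(\Lambda\|Dv(\tau)\|_0+\kappa\big)\,d\tau .
\]
The singular Gronwall lemma \cite[Lemma 7.1.1]{He} yields the bounds on $Dv$ in (i). Inserting them in \eqref{Duh} and using Lemma \ref{Lsg}(b), we get the bounds on $v$.

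In the situation of (ii), part (i) and Lemma \ref{Lsg}(b) bound $v$ in $C_\X^{1+\alpha}$. For $1\le j<k$, a bound on $v$ in $C_\X^{j+\alpha}$ gives a bound on $f-b\cdot Dv$ in $C_\X^{j-1+\alpha}$. Lemma \ref{Lsg}(b),(c) then bounds $v$ in $C_\X^{j+1+\alpha}$.
\end{proof}

\begin{Lem}\label{Lsemi}
Let $\NN:[t_0,T]\times C^1_\X\to C(M)$ be continuous. Suppose that, for every $R$ and all $\|\phi\|_1,\|\psi\|_1\le R$,
\[
\|\NN(t,\phi)\|_0\le C_R,\qquad\|\NN(t,\phi)-\NN(t,\psi)\|_0\le C_R\|\phi-\psi\|_1,\qquad\|\NN(t,\phi)\|_\alpha\le C_R(1+\|\phi\|_{1+\alpha}).
\]
For $g\in C_\X^1$, the problem $-\partial_tv-Lv=\NN(t,v)$, $v(T)=g$ has at most one solution in each class $\CC[t_1,T]$. It has one in $\CC[t_0,T]$ if the solutions obey a bound $\|v(t)\|_1\le R$ independent of $t_1$.

If $g\in C^{1+\alpha}_\X$, every solution satisfies $\|v(t)\|_{1+\alpha}+(T-t)^{1/2}\|v(t)\|_{2+\alpha}\le C$. If $g\in C_\X^{2+\alpha}$, it satisfies $\|v(t)\|_{2+\alpha}\le C$. These constants depend on $R=\sup_t\|v(t)\|_1$, on $C_R$ and on the norm of $g$.
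\end{Lem}

\begin{proof}
Since $\|P_tf\|_1\le Ct^{-1/2}\|f\|_0$, formula \eqref{Duh} defines a contraction on a ball of $C([t_1,T];C^1_\X)$, provided that $T-t_1$ is small in terms of a bound for $\|g\|_1$. This gives uniqueness, local existence and continuation for the integral equation.

If $g\in C_\X^{1+\alpha}$, Lemma \ref{Lsg}(b) bounds $v$ in $C_\X^{1+\alpha}$, and so $\NN(t,v)$ is bounded in $C_\X^\alpha$. Lemma \ref{Lsg}(b),(c) now gives the $C_\X^{2+\alpha}$ bounds. If $g$ is only in $C^1_\X$, then $v(T')\in C_\X^{1+\alpha}$ for every $T'<T$ by Lemma \ref{Lsg}(b), and we argue from time $T'$. By (AA), $X_iX_jv$ is continuous for $t<T$. The equation holds in distributions, so $\partial_tv$ is continuous for $t<T$ as well.
\end{proof}

We call a drift $b$ \emph{admissible} if it is continuous on $[t_0,T]\times M$ and $\sup_{t\le T'}\|b(t)\|_\alpha<\infty$ for every $T'<T$. A flow $m\in C([t_0,T];\PP)$ solves the Fokker--Planck equation with drift $b$ if $m(t_0)=m_0$ and
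\begin{equation}\label{FP}
\frac d{dt}\pair{m(t)}{\phi(t)}=\pair{m(t)}{\partial_t\phi+L\phi-b\cdot D\phi}\qquad\text{for }t<T,\ \phi\in\CC[t_0,T].
\end{equation}
This is the meaning of the second line of \eqref{MFG}. It suffices to test with functions that are smooth in $x$. Indeed, $P_\eps$ commutes with $\partial_t$ and $L$, and $DP_\eps\phi\to D\phi$ uniformly.

\begin{Lem}\label{LFP}
For admissible $b$ and $m_0\in\PP$, problem \eqref{FP} has a unique solution. Let $\nu\mapsto b^\nu$ be a bounded continuous map from $C([t_0,T];\PP)$ to $C([t_0,T]\times M;\mathbb R^{n_1})$ with admissible values. Then some flow $m$ solves \eqref{FP} with drift $b^m$.
\end{Lem}

\begin{proof}
All solutions whose drifts obey a given bound lie in a set
\[
E=\{m\in C([t_0,T];\PP):\ \|m(t)-m(t')\|_{-2}\le C_0|t-t'|\},
\]
which is convex and compact. For smooth $b$, the law of the diffusion generated by $L-b\cdot D$ is a solution. Uniform approximation of $b$ and compactness give existence in general.

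For smooth $\xi$ and $t<T$, Lemmas \ref{Llin} and \ref{Lsemi} provide a solution of
\begin{equation}\label{dual}
-\partial_\tau\phi-L\phi+b\cdot D\phi=0\quad\text{for }t_0\le\tau<t,\qquad\phi(t)=\xi .
\end{equation}
Then $\pair{m(t)}\xi=\pair{m_0}{\phi(t_0)}$, which proves uniqueness. By compactness and uniqueness, the map sending $\nu\in E$ to the solution with drift $b^\nu$ is continuous. Schauder's fixed point theorem gives the last assertion.
\end{proof}

\section{Space regularity and Lipschitz continuity of $U$}\label{S3}

\subsection{The gradient estimate}
We first obtain a modulus of continuity from the functions $e^{\pm\lambda u}$, a classical device for equations with quadratic growth \cite{LSU}. Any modulus then suffices to bound the gradient.

\begin{proof}[\textbf{Proof of Proposition \ref{P1}}]
After increasing $\lambda$, we may assume that the hypothesis holds with $L$ in place of $\Delta_\X$. Let $\mathcal S$ be the set of all functions that satisfy it for this $\lambda$ and some $t_1$. Define
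\[
\omega(r)=\sup\{|u(t,x)-u(t,y)|:\ u\in\mathcal S,\ t_1\le t\le T,\ d(x,y)\le r\}\le2\lambda .
\]
In this proof, constants may depend on $\lambda$.

\emph{Step 1: $\omega(0+)=0$.}
The chain rule gives $-(\partial_t+L)e^{\pm\lambda u}\le\lambda^2e^{\pm\lambda u}$. Applying \eqref{Duh} to $e^{\pm\lambda u+\lambda^2t}$, we get
\begin{equation}\label{exp}
e^{\pm\lambda u(t)}\le e^{\lambda^2(t'-t)}P_{t'-t}\,e^{\pm\lambda u(t')},\qquad t\le t'\le T .
\end{equation}
Fix $R\ge1$. Let $d(x,y)\le r$, where $r$ is so small that $h:=R^2r^2\le1$.

If $t+h>T$, then \eqref{exp} with $t'=T$, \eqref{mom} and $\|u(T)\|_1\le\lambda$ give $|u(t)-u(T)|\le C\sqrt h$. Hence $|u(t,x)-u(t,y)|\le CRr$.

If $t+h\le T$, put $\psi=\lambda u(t+h)$. By Lemma \ref{Lsg}(a),
\[
|P_he^{-\psi}(y)-P_he^{-\psi}(x)|\le Crh^{-1/2}=C/R .
\]
Let $\tilde\psi$ equal $\psi$ on $B(x,R^2r)$ and $\psi(x)$ elsewhere. By \eqref{mom}, the mass of $p_h(x,\cdot)$ outside this ball is at most $C\sqrt h/(R^2r)=C/R$. Therefore \eqref{exp} gives
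\[
e^{\lambda(u(t,x)-u(t,y))}\le e^{2\lambda^2h}\big(P_he^{\tilde\psi}(x)\,P_he^{-\tilde\psi}(x)+C/R\big).
\]
The product on the right does not change when a constant is added to $\tilde\psi$. So we may assume that $|\tilde\psi|\le\frac\lambda2\omega(2R^2r)$. By the arithmetic--geometric mean inequality, the product is at most
\[
\big(P_h\cosh\tilde\psi(x)\big)^2\le\cosh^2\big(\tfrac\lambda2\omega(2R^2r)\big).
\]

Take the supremum over $u,t,x,y$ in both cases. Then let $r\to0$, and afterwards $R\to\infty$. The number $a=\frac\lambda2\omega(0+)\ge0$ satisfies $e^{2a}\le\cosh^2a$, so $a=0$.

\emph{Step 2: The bound on $Du$.}
Suppose that $A=\max|Du|\ge1$, and let the maximum be attained at time $t$. Put $h=\eta^2A^{-2}$ with $0<\eta\le1$, and $t'=\min\{t+h,T\}$. Since $|\partial_tu+Lu|\le2\lambda A^2$, \eqref{Duh} and Lemma \ref{Lsg}(a) give
\[
A\le\|DP_{t'-t}u(t')\|_0+C\eta A .
\]
Fix $\eta$ so that $C\eta\le\frac12$. If $t'=T$, the first term on the right is bounded, and we are done. Otherwise we use
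\[
|u(t',y)-u(t',x)|\le\omega(h^{1/4})+2\lambda h^{-1/4}d(x,y)
\]
and \eqref{mom} to bound that term by $Ch^{-1/2}(\omega(h^{1/4})+h^{1/4})$. Thus $\eta\le C(\omega(h^{1/4})+h^{1/4})$. By Step 1, $h$ is bounded from below, so $A$ is bounded from above.
\end{proof}

\subsection{Lipschitz continuity of $U$ in $m_0$}
The next proof follows the Lasry--Lions computation, as in \cite{CDLL}. Strict convexity is replaced by a local form of the cocoercivity inequality of Baillon and Haddad \cite{BH}.

\begin{proof}[\textbf{Proof of Proposition \ref{P2}}]
\emph{Step 1: Existence.}
For $\nu\in C([t_0,T];\PP)$, consider
\[
-\partial_tu-Lu=F(x,\nu(t))-H(x,Du),\qquad u(T)=G(\cdot,\nu(T)).
\]
The right side satisfies the hypotheses of Lemma \ref{Lsemi}. On any interval of existence, the maximum principle gives $|u|\le\|G\|_0+T(\|F\|_0+\|H(\cdot,0)\|_0)$, and Proposition \ref{P1} bounds $Du$. So there is a unique solution $u^\nu\in\CC[t_0,T]$, and it obeys the estimates of Lemma \ref{Lsemi} uniformly in $t_0$ and $\nu$. In particular, $b^\nu=D_pH(x,Du^\nu)$ is bounded in $C_\X^\alpha$.

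By (AA) and Lemma \ref{Llin}(i), applied to differences, $Du^\nu$ depends continuously on $\nu$ in the supremum norm. Lemma \ref{LFP} now gives a solution of \eqref{MFG}. Every solution has $u=u^m$ and therefore obeys the same estimates.

\emph{Step 2: Monotonicity.}
Let $(u,m)$ and $(\hat u,\hat m)$ be two solutions, with drifts $b$ and $\hat b$. Put $z=\hat u-u$, $\mu=\hat m-m$, and
\[
\mathcal B(q,p)=H(x,q)-H(x,p)-D_pH(x,p)\cdot(q-p)\ge0 .
\]
Let $|p|,|q|\le R$ and $e=D_pH(x,q)-D_pH(x,p)$. Choose $\Lambda>0$ at least as large as $2|D_pH|$ and $|D^2_{pp}H|$ on $M\times\{|p|\le R+1\}$. Then $|e|/\Lambda\le1$, and Taylor's formula gives $0\le\mathcal B(q-e/\Lambda,p)\le\mathcal B(q,p)-|e|^2/(2\Lambda)$. Consequently
\[
|\hat b-b|^2\le C\,\mathcal B(Du,D\hat u).
\]
Testing both Fokker--Planck equations with $z$, we find
\[
\frac d{dt}\pair\mu z=-\pair\mu{F(\cdot,\hat m)-F(\cdot,m)}-\pair{\hat m}{\mathcal B(Du,D\hat u)}-\pair m{\mathcal B(D\hat u,Du)}.
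\]
Since $F$ and $G$ are monotone, integration in time yields
\begin{equation}\label{energy}
\int_{t_0}^T\pair{\hat m}{|\hat b-b|^2}\,dt\le C\pair{\mu(t_0)}{z(t_0)}.
\end{equation}

\emph{Step 3: The estimate on $\mu$.}
Let $r=\beta$ or $r=1$. For later use we also allow $r=j+\alpha$ with $j\ge2$, provided that $b$ is bounded in $C_\X^{j-2+\alpha}$. For smooth $\xi$ and the solution $\phi$ of \eqref{dual}, equation \eqref{FP} gives
\[
\pair{\mu(t)}\xi=\pair{\mu(t_0)}{\phi(t_0)}-\int_{t_0}^t\pair{\hat m}{(\hat b-b)\cdot D\phi}\,d\tau .
\]
For each of these $r$, Lemma \ref{Llin} gives
\[
\|\phi(t_0)\|_r^2+\int_{t_0}^t\|D\phi(\tau)\|_0^2\,d\tau\le C\|\xi\|_r^2 .
\]
Smooth test functions suffice to estimate $\|\mu(t)\|_{-r}$, because $P_\eps$ is uniformly bounded on $C^r_\X$. The Cauchy--Schwarz inequality and \eqref{energy} therefore give
\begin{equation}\label{mu}
\sup_t\|\mu(t)\|_{-r}\le C\|\mu(t_0)\|_{-r}+C\|\mu(t_0)\|_{-r}^{1/2}\|z(t_0)\|_r^{1/2}.
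\end{equation}

\emph{Step 4: The estimate on $z$.}
With $\bar b=\int_0^1D_pH(x,Du+\theta Dz)\,d\theta$, we have
\begin{equation}\label{z}
-\partial_tz-Lz+\bar b\cdot Dz=F(\cdot,\hat m)-F(\cdot,m),\qquad z(T)=G(\cdot,\hat m(T))-G(\cdot,m(T)).
\end{equation}
By \eqref{FTC}, A1), A2) and Lemma \ref{Llin}(i), $\sup_t\|z\|_1\le C\sup_t\|\mu\|_{-\beta}$. Combining this with \eqref{mu} for $r=\beta$ and Young's inequality proves \eqref{Lip}. Uniqueness follows, and with it the identity $u(t,x)=U(t,x,m(t))$.

Finally, \eqref{Lip} gives
\[
\|U(t,\cdot,m_0)-U(t_0,\cdot,m_0)\|_0\le C\|m(t)-m_0\|_{-\beta}+\|u(t)-u(t_0)\|_0 .
\]
The right side tends to zero uniformly as $t-t_0\to0$. Indeed, $m$ lies in the set $E$ of Lemma \ref{LFP}, and $|\partial_tu|\le C(T-t)^{-1/2}$. Together with \eqref{Lip}, this shows that $U$ is continuous.
\end{proof}

\section{Riccati equation and differentiability of $U$}\label{S4}

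Fix $(t_0,m_0)$ and the corresponding solution $(u,m)$ of \eqref{MFG}. The drift $b$ is bounded in $C_\X^\alpha$, the matrix $\Gamma$ is bounded and continuous, and $\|\mathcal Q(K)\|_\alpha\le C\|K\|_1\|K\|_{1+\alpha}$. Hence Lemma \ref{Lsemi} applies to \eqref{Ric} on $M^2$, with constants $C_R$ independent of $(t_0,m_0)$.

\subsection{Results for the Riccati equation}

\begin{Lem}\label{Ltaylor}
Let $K\in\CC[t_1,T]$ solve \eqref{Ric}, where $t_1\ge t_0$, and let $\Lambda\ge\sup_t\|K(t)\|_{1+\alpha}$. Then $\pair{m(t)}{K(t,x,\cdot)}=0$. Moreover, there is a nondecreasing function $\varpi$ with $\varpi(0+)=0$, depending only on the data and $\Lambda$, such that
\begin{equation}\label{taylor}
\Big\|U(t,\cdot,m')-U(t,\cdot,m(t))-\int_MK(t,\cdot,y)\,d(m'-m(t))(y)\Big\|_1\le\eps\,\varpi(\eps)
\end{equation}
for all $t\in[t_1,T]$ and $m'\in\PP$, where $\eps=\|m'-m(t)\|_{-\beta}$.
\end{Lem}

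\begin{proof}
We may assume that $t=t_1$. Introduce the linear operator
\[
\mathcal Av(t,x)=-\partial_tv-Lv+b\cdot Dv+\pair{m(t)}{D_2K(t,x,\cdot)\cdot\Gamma Dv(t,\cdot)} .
\]
By Lemma \ref{Llin}(i), every $v\in\CC[t_1,T]$ satisfies
\begin{equation}\label{Aest}
\sup_t\|v\|_1\le C_\Lambda\big(\|v(T)\|_1+\sup_t\|\mathcal Av\|_0\big).
\end{equation}
Let $\tilde m$ solve the Fokker--Planck equation on $[t_1,T]$ with drift $\tilde b$, and put $\zeta(t,x)=\pair{\tilde m(t)}{K(t,x,\cdot)}$. Use $K(\cdot,x,\cdot)$ as a test function in \eqref{FP}, and then use \eqref{Ric}. The integral of $\mathcal Q(K)$ against $\tilde m$ is the last term of $\mathcal A\zeta$, so
\begin{equation}\label{zeta}
\mathcal A\zeta=\pair{\tilde m}{\tfrac{\delta F}{\delta m}(x,m(t),\cdot)}+\pair{\tilde m}{D_2K(t,x,\cdot)\cdot(\tilde b-b)} .
\end{equation}
For $\tilde m=m$, the normalization of $\dm F$ and $\dm G$ gives $\mathcal A\zeta=0$ and $\zeta(T)=0$. By \eqref{Aest}, $\zeta=0$, which is the first assertion.

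Now let $(\hat u,\hat m)$ solve \eqref{MFG} from $(t_1,m')$, and define $z,\mu,\hat b$ as in Section \ref{S3}. Take $\tilde m=\hat m$ and put $v=z-\zeta$. The left side of \eqref{taylor} is $\|v(t_1)\|_1$. We have
\[
\mathcal Az=F(x,\hat m)-F(x,m)-\mathcal B(D\hat u,Du)+\pair m{D_2K\cdot\Gamma Dz}.
\]
Subtracting \eqref{zeta}, we obtain
\begin{equation}\label{v}
\begin{aligned}
\mathcal Av&=\RR F(x,m,\hat m)-\mathcal B(D\hat u,Du)-\pair m{D_2K\cdot(\hat b-b-\Gamma Dz)}-\pair\mu{D_2K\cdot(\hat b-b)},\\
v(T)&=\RR G(\cdot,m(T),\hat m(T)).
\end{aligned}
\end{equation}
By \eqref{Lip}, $\|z\|_1+\|\mu\|_{-\beta}\le C\eps$ on $[t_1,T]$. We estimate the terms in turn.

By (AA) and the compactness of $\PP$, the maps $m\mapsto\dm F\in C_\X^\beta(M^2)$ and $m\mapsto\dm G\in C_\X^{1+\beta}(M^2)$ are uniformly continuous. Hence \eqref{FTC} gives $\|\RR F\|_0+\|\RR G\|_1=o(\eps)$. Next, $\mathcal B(D\hat u,Du)=O(\eps^2)$. Since $D^2_{pp}H$ is uniformly continuous on compact sets, $\hat b-b-\Gamma Dz=o(\eps)$.

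For the last term, $\|\hat b-b\|_0\le C\eps$ and $\|\hat b-b\|_\alpha\le C$, so $\|\hat b-b\|_\beta\le C\eps^{1/2}$. That term is therefore at most $C\Lambda\eps^{3/2}$. All these estimates are uniform, and \eqref{Aest} gives \eqref{taylor}.
\end{proof}

\subsection{Differentiability of $U$ in $m_0$}

\begin{proof}[\textbf{Proof of Proposition \ref{P3}}]
\emph{Step 1: Global existence of $K$.}
Let $K\in\CC[t_1,T]$ solve \eqref{Ric}. By Lemma \ref{Lsemi}, Lemma \ref{Ltaylor} applies with some finite $\Lambda$. Taking $m'=(1-s)m(t)+s\delta_y$, for which $\eps\le2s$, we get
\begin{equation}\label{quot}
\Big\|\frac{U(t,\cdot,(1-s)m(t)+s\delta_y)-U(t,\cdot,m(t))}s-K(t,\cdot,y)\Big\|_1\le2\varpi(2s).
\end{equation}
By \eqref{Lip}, the difference quotient is bounded in $C^1_\X$ by a constant that does not depend on $\Lambda$. Letting $s\to0$ gives $|D_1K|\le C$ with the same constant.

It follows that $\|\mathcal Q(K)\|_0\le C\|D_2K\|_0$. Lemma \ref{Llin}(i) on $M^2$ then gives $\|K(t)\|_1\le C$, uniformly in $t_1,t_0,m_0$. By Lemma \ref{Lsemi}, $K$ exists on $[t_0,T]$, is unique, and obeys the bounds of Theorem \ref{T1}.

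\emph{Step 2: Identification of the derivative.}
We may now use the same $\Lambda$ and $\varpi$ for all $(t_0,m_0)$. Define $\dm U(t_0,x,m_0,y)=K(t_0,x,y)$. By \eqref{quot} at $t=t_0$, this function is a uniform limit of continuous functions of $(t_0,x,m_0,y)$, so it is continuous. By Lemma \ref{Ltaylor}, it is the normalized derivative of $U$. Finally, \eqref{quot} gives $K(t,x,y)=\dm U(t,x,m(t),y)$ for every $t$.
\end{proof}

\section{Solvability and regularity of the master equation}\label{S5}

\begin{proof}[\textbf{Proof of Theorem \ref{T1}}]
Let $V$ be $C^1$ in $m$, with $X_I^y\dm V$ continuous for $t<T$ and $|I|\le2$. Let $m$ solve \eqref{FP} with drift $b$. For $t<t+h<T$, put $m_\theta=(1-\theta)m(t)+\theta m(t+h)$. By \eqref{FTC} and \eqref{FP},
\[
V(t+h,x,m(t+h))-V(t+h,x,m(t))=\int_0^1\!\!\int_t^{t+h}\pair{m(\tau)}{(L^y-b\cdot D^y)\tfrac{\delta V}{\delta m}(t+h,x,m_\theta,\cdot)}\,d\tau\,d\theta .
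\]
Hence
\begin{equation}\label{chain}
\lim_{h\downarrow0}\frac{V(t+h,x,m(t+h))-V(t+h,x,m(t))}h=\pair{m(t)}{(L^y-b\cdot D^y)\tfrac{\delta V}{\delta m}(t,x,m(t),\cdot)}.
\end{equation}

\emph{Step 1: Existence.}
Propositions \ref{P2} and \ref{P3} give \eqref{Ubound}. By (AA), the space derivatives of $U$ and $\dm U$ have the continuity required in Definition \ref{sol}. Let $(u,m)$ start from $(t_0,m_0)$ with $t_0<T$. Then
\[
U(t_0+h,x,m_0)-U(t_0,x,m_0)=u(t_0+h,x)-u(t_0,x)-\big[U(t_0+h,x,m(t_0+h))-U(t_0+h,x,m_0)\big].
\]
By \eqref{chain} and the equation for $u$, the right derivative of $U$ in time exists at $(t_0,x,m_0)$ and equals
\[
-LU+H(x,DU)-F(x,m_0)-\pair{m_0}{L^y\tfrac{\delta U}{\delta m}-D_pH(\cdot,DU(t_0,\cdot,m_0))\cdot D^y\tfrac{\delta U}{\delta m}}.
\]
This expression is continuous, so $U$ is $C^1$ in time and solves \eqref{ME}. If $G$ and $\dm G$ are bounded in $C_\X^{2+\alpha}$, the same propositions, (AA) and the equation give the assertions up to $t=T$.

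\emph{Step 2: Uniqueness.}
Let $V$ be any solution, and fix $(t_0,m_0)$. The drifts $b^\nu=D_pH(x,DV(t,x,\nu(t)))$ satisfy the hypotheses of Lemma \ref{LFP}. So some flow $m$ starting from $m_0$ solves \eqref{FP} with drift $b^m$. By \eqref{chain} and \eqref{ME}, the function $\tilde u(t,x)=V(t,x,m(t))$ belongs to $\CC[t_0,T]$ and solves the first line of \eqref{MFG}. Thus $(\tilde u,m)$ solves \eqref{MFG}, and Proposition \ref{P2} gives $V(t_0,\cdot,m_0)=U(t_0,\cdot,m_0)$.
\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T2}}]
Let $(u,m)$ and $(\hat u,\hat m)$ start from $(t_0,m_0)$ and $(t_0,\hat m_0)$, and put $\delta=d_1(m_0,\hat m_0)$. We keep the notation of Lemma \ref{Ltaylor}, so that $v(t_0)=\RR U(t_0,\cdot,m_0,\hat m_0)$.

\emph{Step 1: Proof of (i).}
The functions $u,\hat u,K$ are bounded in $C_\X^{2+\alpha}$. Lemma \ref{Llin}(ii), applied to \eqref{z}, gives $\sup_t\|z\|_{2+\alpha}\le C\sup_t\|\mu\|_{-1}$. Together with \eqref{mu} for $r=1$, this yields
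\[
\sup_t\big(\|z\|_{2+\alpha}+d_1(m,\hat m)\big)\le C\delta,
\]
which contains the first claim. Since $\hat b-b=\int_0^1D^2_{pp}H(x,Du+\theta Dz)\,d\theta\,Dz$, assumption A4) gives
\[
\|\hat b-b\|_0+[\hat b-b]_1\le C\delta,\qquad\|\hat b-b-\Gamma Dz\|_0\le C\delta^2 .
\]
Also, $D_2K(t,x,\cdot)$ is uniformly Lipschitz. Hence \eqref{v} gives $\|\mathcal Av\|_0+\|v(T)\|_1\le C\delta^2$, and \eqref{Aest} gives $\sup_t\|v\|_1\le C\delta^2$.

\emph{Step 2: The mixed estimate in (ii).}
The hypotheses of (ii) imply A4), so Step 1 applies. Repeated use of Lemma \ref{Llin}(ii), with zero drift and source $F-H(x,Du)$, bounds $u$ in $C_\X^{k+\alpha}$. Hence $b$ and $\bar b$ are bounded in $C_\X^{k-1+\alpha}$. By \eqref{FTC} and Lemma \ref{Llin}(ii), applied to \eqref{z}, we have $\sup_t\|z\|_{k+\alpha}\le C\sup_t\|\mu\|_{-r}$. Then \eqref{mu} gives
\begin{equation}\label{high}
\sup_t\|z\|_{k+\alpha}\le C\|\hat m_0-m_0\|_{-r}\le C\delta .
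\end{equation}
Fix $(t,m)$ and write $\Phi=\dm U(t,\cdot,m,\cdot)$. Apply \eqref{high} at time $t$ to the measures $(1-s)m+sm'$ and $(1-s)m+sm''$. Dividing by $s$ and letting $s\to0$, we obtain
\[
\Big\|\int_M\Phi(\cdot,y)\,d\rho(y)\Big\|_{k+\alpha}\le C\|\rho\|_{-r}
\]
for $\rho=m'-m''$, and hence for every signed measure of zero mass. Since $\Phi$ is normalized, replacing $\rho$ by $\rho-\rho(M)m$ extends this to all signed measures.

Let $\ell$ be one of the functionals defining $\|\cdot\|_{k+\alpha,r}$. The function $\psi(y)=\ell(\Phi(\cdot,y))$ is continuous by (AA), and $|\pair\rho\psi|\le C\|\rho\|_{-r}$ for all $\rho$. The closed balls of $C_\X^r$ centered at $0$ are convex, symmetric and compact in $C(M)$. The Hahn--Banach theorem therefore gives $\|\psi\|_r\le C$. Thus $\|\Phi\|_{k+\alpha,r}\le C$. The mixed derivatives are continuous by the Arzel\`a--Ascoli theorem.

\emph{Step 3: The remainder in (ii).}
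By \eqref{high}, $\|\mathcal B(D\hat u,Du)\|_{k-2+\alpha}\le C\delta^2$. By Step 2, the functions $y\mapsto\ell(D_2K(t,\cdot,y))$ are uniformly bounded and Lipschitz. With the estimates of Step 1, the two integral terms in \eqref{v} are therefore $O(\delta^2)$ in $C_\X^{k+\alpha}$, and so is the integral term in the definition of $\mathcal Av$. Hence
\[
\sup_t\|-\partial_tv-Lv+b\cdot Dv\|_{k-2+\alpha}+\|v(T)\|_{k+\alpha}\le C\delta^2,
\]
and Lemma \ref{Llin}(ii) completes the proof.
\end{proof}

\section{Convergence of the Nash system}\label{S6}

We compare $v^{N,i}$ with the projections of $U$, following \cite{CDLL}. As in \cite{Ri}, no second derivative in the measure is used. Since $H$ need not be Lipschitz, we truncate it, and we remove the truncation by a gradient estimate that is uniform in $N$.

Put $\mathbf L=\sum_jL^{x^j}$ and $\mathbf P_t=P_t^{\otimes N}$. On $M^N$, we write $|Df|^2=\sum_j|D_jf|^2$. In this section, $C$ does not depend on $N$.

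\begin{Lem}\label{Ldim}
For $f\in C(M^N)$ and $0<t\le T$, we have $|D\mathbf P_tf|\le Ct^{-1/2}\|f\|_0$.
\end{Lem}

\begin{proof}
We begin with Glaeser's inequality for nonnegative functions. Fix $l,x,y$, and put
\[
\varphi(\tau)=p_t(e^{\tau X_l}x,y)\ge0,\qquad S(y)=t^{-1}\varphi(0)+\sup_{|\tau|\le\sqrt t}|\varphi''(\tau)| .
\]
Taylor's formula gives $|\varphi'(0)|\le\varphi(0)/\tau+S\tau/2$ for $0<\tau\le\sqrt t$. If $\varphi(0)>0$, the choice $\tau=(\varphi(0)/S)^{1/2}$ gives $\varphi'(0)^2\le\frac94\varphi(0)S$. If $\varphi(0)=0$, then $\varphi'(0)=0$. Since $d(e^{\tau X_l}x,x)\le\sqrt t$, Lemma \ref{Lheat} gives $\int S\,dy\le C/t$. Therefore, with $0/0=0$,
\[
\int_M\frac{|X_l^xp_t(x,y)|^2}{p_t(x,y)}\,dy\le\frac Ct .
\]
Under the probability $\prod_jp_t(x^j,y^j)\,dy^j$, the variables $\Theta_j=(X_l^xp_t/p_t)(x^j,y^j)$ are independent and centered, with variances at most $C/t$. Moreover, $X_l^{x^j}\mathbf P_tf(\bx)=\mathbb E[f\Theta_j]$. Bessel's inequality gives $\sum_j|X_l^{x^j}\mathbf P_tf|^2\le Ct^{-1}\|f\|_0^2$, and we sum over $l$.
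\end{proof}

\begin{proof}[\textbf{Proof of Theorem \ref{T3}}]
\emph{Step 1: An approximate solution.}
Put $u^i(t,\bx)=U(t,x^i,m^{N,i}_{\bx})$, and write $K^i(y)=\dm U(t,x^i,m^{N,i}_{\bx},y)$. Let $j\ne i$. Moving $x^j$ to $e^{\tau X_l}x^j$ changes $m^{N,i}_{\bx}$ by at most $|\tau|/(N-1)$ in the distance $d_1$. By Theorem \ref{T2}(i), the resulting increment of $u^i$ is
\[
\frac{K^i(e^{\tau X_l}x^j)-K^i(x^j)}{N-1}+O\Big(\frac{\tau^2}{N^2}\Big).
\]
It follows that $D_ju^i=DK^i(x^j)/(N-1)$, which is continuous and $O(1/N)$. The symmetric second difference quotients along the flow converge in distributions to $(X_l^{x^j})^2u^i$. So this distribution is a bounded function, and
\[
\Big|(X_l^{x^j})^2u^i-\frac{X_l^2K^i(x^j)}{N-1}\Big|\le\frac C{N^2}\quad\text{a.e.}
\]
Also $d_1(m^{N,i}_{\bx},m^{N,j}_{\bx})\le C/N$, so Theorem \ref{T2}(i) gives $|D_ju^j-DU(t,x^j,m^{N,i}_{\bx})|\le C/N$. Now evaluate \eqref{ME} at $(t,x^i,m^{N,i}_{\bx})$. We find that, for each $t$, the functions $u^i$ satisfy the equations in \eqref{Nash} for a.e.\ $\bx$, up to errors bounded by $C/N$. They satisfy the terminal conditions exactly.

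\emph{Step 2: The truncated system.}
Let $R=1+\sup|DU|$. Put $\tilde H=\chi(p)H$, where $\chi$ is smooth, compactly supported, and equal to $1$ for $|p|\le R+1$. Step 1 remains true with $\tilde H$ in place of $H$. The functions $\tilde H$ and $D_p\tilde H$ are bounded and Lipschitz in $p$. The source terms in \eqref{Nash} lie in $C_\X^\alpha(M^N)$, and the terminal data lie in $C^1_\X(M^N)$. By Lemmas \ref{Llin}(i) and \ref{Lsemi} on $M^N$, the system with $\tilde H$ has a solution $(v^i)$ in $\CC[0,T]$.

Put $w^i=v^i-u^i$ and $b_j=D_p\tilde H(x^j,D_jv^j)$, and let
\[
\mathcal G=-\partial_t-\mathbf L+\sum_{j=1}^Nb_j\cdot D_j .
\]
Subtracting the two systems gives
\[
\mathcal Gw^i=b_i\cdot D_iw^i-\tilde H(x^i,D_iv^i)+\tilde H(x^i,D_iu^i)-\sum_{j\ne i}\big(b_j-D_p\tilde H(x^j,D_ju^j)\big)\cdot D_ju^i+O(1/N).
\]
Since $D_ju^i=O(1/N)$ for $j\ne i$, we obtain, almost everywhere,
\begin{equation}\label{w}
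|\mathcal Gw^i|\le C\Big(|D_iw^i|+\frac1N\sum_j|D_jw^j|+\frac1N\Big),\qquad w^i(T)=0 .
\end{equation}

The functions $b_j$ and $Dw^i$ are continuous on $[0,T]\times M^N$. The operator $\mathbf P_\eps$ preserves order, commutes with $\partial_t+\mathbf L$, and converges strongly to the identity on $C(M^N)$ and $C^1_\X(M^N)$. So, for $\eps$ small in terms of $N$, the functions $\mathbf P_\eps w^i\in\CC[0,T]$ satisfy \eqref{w} everywhere, with $2C$ in place of $C$. We prove the next two estimates for these functions and then let $\eps\to0$. To lighten the notation, we call them $w^i$ again.

\emph{Step 3: The uniform estimate.}
Put $W=\frac1N\sum_i(w^i)^2$ and $Y=\frac1N\sum_i|D_iw^i|^2$. Since $\mathcal G(w^i)^2=2w^i\mathcal Gw^i-2|Dw^i|^2$, \eqref{w} and Young's inequality give
\[
\mathcal G(w^i)^2\le-|D_iw^i|^2+\tfrac12Y+C(w^i)^2+N^{-2}.
\]
Averaging over $i$ gives $\mathcal GW\le-\frac12Y+CW+N^{-2}$. Adding the two inequalities, we get
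\[
\mathcal G\big((w^i)^2+W\big)\le C\big((w^i)^2+W\big)+2N^{-2}.
\]
The maximum principle yields $|w^i|\le C/N$.

\emph{Step 4: Removal of the truncation.}
Let $A=\max_i\sup|Dw^i|$. Since $|b_j|\le C$, \eqref{w} implies $|(\partial_t+\mathbf L)w^i|\le C(\sqrt NA+N^{-1})$. Apply \eqref{Duh} with $t'=\min\{t+h,T\}$, and recall that $w^i(T)=0$. Lemma \ref{Ldim} and Step 3 give
\[
A\le Ch^{-1/2}N^{-1}+Ch^{1/2}\big(\sqrt NA+N^{-1}\big).
\]
Choosing $h=\eta^2/N$ with $\eta$ small and fixed, we obtain $A\le CN^{-1/2}$.

Now let $\eps\to0$. For $N\ge N_0$ we have $|D_iv^i|\le R$ for all $i$, so $(v^i)$ solves \eqref{Nash} with the original Hamiltonian. This solution is unique by Lemma \ref{Lsemi}. Steps 3 and 4 give the two estimates of the theorem.
\end{proof}

\end{document}
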